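# Affine Markov walks conditioned to stay positive: from finite variance to Kesten tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grama, Lauvergnat and Le Page found the exit-time asymptotics and the conditional limit law of an affine Markov walk with moments of order greater than two. We prove these results with second moments only. We then extend them to infinite variance, for every Kesten index $\alpha\in(0,2]$. When $\alpha<2$ and the multiplier can be negative, the persistence exponent differs from that of the limiting stable process. Although this process is symmetric, the exponent is strictly greater than $1/2$, and it can be arbitrarily large.

## 1. Results

Let $(a_n,b_n)$ be independent copies of a real random pair $(a,b)$. Put
$$X_n=a_nX_{n-1}+b_n,\quad S_n=X_1+\dots+X_n,\quad Y_n=y+S_n,\quad \tau=\min\{n\ge1:Y_n\le0\}.$$
Under $\mathbb P_z$, the chain $Z_n=(X_n,Y_n)$ starts at $z=(x,y)\in H=\mathbb R\times(0,\infty)$. Write $|z|=|x|+|y|$, $\bar a=\mathbb Ea$, and
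$$D=\{z\in H:\ \mathbb P_z(Y_k>R\text{ for some }k<\tau)>0\text{ for every }R\}.$$

### Previous work

Grama, Lauvergnat and Le Page [1] assume that $b$ is centred and nonzero, and that $\mathbb E|a|^r<1$ and $\mathbb E|b|^r<\infty$ for some $r>2$. Under additional positivity conditions they construct a harmonic function $V$ and prove
$$\mathbb P_z(\tau>n)\sim\frac{2V(z)}{\sigma\sqrt{2\pi n}},\qquad \mathbb P_z\Big(\frac{Y_n}{\sigma\sqrt n}\le t\,\Big|\,\tau>n\Big)\to1-e^{-t^2/2}.\tag{1.1}$$
The strongest result I know for this model is their sequel [2]. It treats chains with a spectral gap, identifies $\{V>0\}$ and gives error terms. It still requires $r>2$.

Unconditioned limit theorems for the infinite-variance model are due to Guivarc'h and Le Page [3]. For independent steps attracted to a stable law with positivity parameter $\rho$, the persistence exponent is $1-\rho$ and the conditional limit is the stable meander [4]. Persistence of additive functionals that regenerate at a point is studied in [5]; affine recursions generally have no such point. I also recall a 2025 preprint announcing the exponent $1-\rho$ for $1<\alpha<2$ under abstract spectral hypotheses. I could not consult it and do not use it.

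### Hypotheses

*Kesten's conditions with index $\alpha$* are:

- $\mathbb E|a|^\alpha=1$, $\mathbb E|a|^\alpha\log^+|a|<\infty$ and $\mathbb E|b|^\alpha<\infty$;
- the law of $\log|a|$ given $a\ne0$ is non-arithmetic;
- $\mathbb P(ax+b=x)<1$ for every $x$.

By the Kesten–Goldie theorem [6, Theorem 4.1], a variable $X$ with the stationary law $\pi$ then satisfies $t^\alpha\mathbb P(\pm X>t)\to c_\pm$, where $c_++c_->0$. Moreover $c_+=c_-$ if $\mathbb P(a<0)>0$.

We consider four cases, always assuming $\mathbb Eb=0$ when $\alpha\ge1$.

**(F) Finite variance.** Assume $\mathbb Ea^2<1$ and $0<\mathbb Eb^2<\infty$. Set $\alpha=2$, $\theta=1$ and $c_n=\sigma\sqrt n$, where $\sigma^2=\frac{\mathbb Eb^2}{1-\mathbb Ea^2}\frac{1+\bar a}{1-\bar a}$.

**(G) Gaussian boundary.** Assume Kesten's conditions with $\alpha=2$. Set $\theta=1$ and $c_n^2=(c_++c_-)\frac{1+\bar a}{1-\bar a}\,n\log(n+1)$.

**(P) Positive multiplier.** Assume Kesten's conditions with $\alpha<2$, and $a\ge0$. If $\alpha<1$, assume $c_+c_->0$. If $\alpha=1$, assume $\mathbb E|b|^r<\infty$ for some $r>1$. Set $c_n=n^{1/\alpha}$ and $\theta=\alpha(1-\rho)$, where $\rho\in(0,1)$ is the positivity parameter of the stable limit of $S_n/c_n$.

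**(S) Signed multiplier.** Assume Kesten's conditions with $\alpha<2$, that $\mathbb P(a<0)>0$, and that $a,b$ have moments of all orders. Set $c_n=n^{1/\alpha}$. The exponent $\theta$ is defined in Theorem 2.

Throughout, $h(y)=y^\theta$.

**Theorem 1.** In each of the four cases there are a function $V:H\to[0,\infty)$ and an atomless probability law $\mathfrak m$ on $(0,\infty)$ with the following properties.

1. $V(z)=\mathbb E_z[V(Z_1);\tau>1]$ and $\{V>0\}=D\neq\emptyset$. Each $V(x,\cdot)$ is nondecreasing and regularly varying with index $\theta$, and $V(x,y)\sim V(0,y)$ as $y\to\infty$.
2. For every $z\in H$,
$$V(0,c_n)\,\mathbb P_z(\tau>n)\longrightarrow V(z)/\mathfrak m(h).$$
Thus $\mathbb P_z(\tau>n)\sim V(z)\,n^{-\theta/\alpha}\ell(n)$ on $D$, with $\ell$ slowly varying and independent of $z$.
3. For $z\in D$, the law of $Z_n/c_n$ given $\tau>n$ converges to $\delta_0\otimes\mathfrak m$, together with its moments of some order $p>\theta$.

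The law $\mathfrak m$ is Rayleigh in cases (F) and (G). It is the endpoint law of the stable meander in case (P), and is given by Proposition 3 in case (S). In case (F), one can normalise $V(x,y)\sim y$, and then (1.1) holds on $D$.

To define $\theta$ in case (S), we describe the clusters of large values. Let $\Lambda$ be the measure on $\mathbb R\setminus\{0\}$ with tails $c_\pm t^{-\alpha}$. Let $\tilde a_k$ be independent, independent of $(a_k)$, with law $|u|^\alpha\mathbb P(a\in du)$. Set
$$\Pi_k=a_1\cdots a_k,\quad \tilde\Pi_k=\tilde a_1\cdots\tilde a_k,\qquad \Theta_k=\Pi_k,\quad\Theta_{-k}=1/\tilde\Pi_k\quad(k\ge0).$$
Since $\mathbb E\log|a|<0<\mathbb E\log|\tilde a|$, the sequence $\Theta$ is a.s. summable. The *cluster measure* $\nu$, on two-sided sequences $\omega$ modulo shifts, is given for every $\delta>0$ by
$$\int_{\|\omega\|_\infty>\delta}F\,d\nu=\int_{|x|>\delta}\mathbb E\Big[F(x\Theta);\ \sup_{k<0}|x\Theta_k|\le\delta\Big]\Lambda(dx).\tag{1.2}$$
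It is well defined and homogeneous of degree $-\alpha$ (Section 3.2). Put
$$\Delta(\omega)=\sum_j\omega_j,\qquad m(\omega)=\inf_k\sum_{j\le k}\omega_j\le0,\qquad g_s=(1+\Delta)^s\,1_{\{m>-1\}},$$
$$\Psi(s)=\frac12\int\big(g_s(\omega)+g_s(-\omega)-2\big)\,\nu(d\omega).$$

**Theorem 2.** In case (S), $\Psi$ has a unique positive zero $\theta$. It depends only on the law of $a$, and $\theta/\alpha>1/2$. If $a$ is symmetric and $|a|\le A$, then
$$\theta\ge\frac{\log2}{\log(1+4A)}.$$

For example, let $a$ be symmetric, let $\log|a|$ have density proportional to $e^{-\alpha v/2}$ on $[-1,1]$, and let $b$ be an independent fair sign. Then (S) holds and $\theta>1/4$. So the persistence exponent exceeds $1/(4\alpha)$. For $\alpha\le1/4$, this symmetric walk has $\mathbb E_z\tau<\infty$.

No density or irreducibility assumption is made. I do not determine $\ell$ explicitly in the infinite-variance cases, and I give no rates of convergence.

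**Method.** We replace strong approximation by a transfer principle that uses only a weak limit and one moment bound. Weak invariance principles were used for persistence with independent steps in [7]. The use of two Lyapunov functions in Step 1 below comes from quasi-stationarity theory [8]. The cluster description of stable limits is from [9], and the role of Cramér's root for self-similar processes is from [10].

## 2. A transfer principle

In this section we assume only that $\mathbb E|a|^q<1$ and $\mathbb E|b|^q<\infty$ for some $q\in(0,1]$. Put $W_k=\Pi_1+\dots+\Pi_k$ and $W^*=\sum_{k\ge1}|\Pi_k|<\infty$. A superscript $0$ denotes the recursion started at $0$. The sequence $(X_k^0)$ is tight, and
$$X_k=x\Pi_k+X_k^0,\qquad Y_k=y+xW_k+S_k^0.\tag{2.1}$$

There is $\varepsilon_0\in(0,1)$ such that
$$\mathbb P\big(\inf_kW_k\ge\varepsilon_0-1\big)>0.\tag{2.2}$$
Indeed, take $a_*$ in the support of $a$ with $|a_*|<1$. All sums $a_*+\dots+a_*^k$ are at least $-|a_*|$. Require $a_1,\dots,a_l$ to be close to $a_*$, with $l$ large. The remainder is bounded by $|\Pi_l|$ times an independent copy of $W^*$.

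**Proposition 3.** Let $\theta>0$, and let $c_n$ be increasing and regularly varying with index $1/\alpha$. Assume:

**(A)** $c_n^{-1}(S_n^0,\min_{0\le k\le n}S_k^0)\Rightarrow(L_1,I_1)$. Both limit variables are atomless, and $\mathbb P(L_1>R,\ I_1>-y)>0$ for all $R,y>0$.

**(B)** The kernels $P_tf(y)=\mathbb E[f(y+t^{1/\alpha}L_1);\ y+t^{1/\alpha}I_1>0]$ form a semigroup with $P_th=h$. As $y\downarrow0$, the laws $h(y)^{-1}h(v)P_1(y,dv)$ converge weakly to a probability $\eta$ on $(0,\infty)$.

**(C)** For some $p_0>\theta$, we have $\mathbb E_z[|Z_n|^{p_0};\tau>n]\le C(|z|+c_n)^{p_0}$ for all $z\in H$ and $n\ge1$.

Then assertions 1–3 of Theorem 1 hold, with $\mathfrak m=h^{-1}\eta/\eta(h^{-1})$.

**Proof.** Write $u_n(z)=\mathbb P_z(\tau>n)$, $n'=\lfloor n/2\rfloor$ and $\lambda=2^{-\theta/\alpha}$. Identify $y$ with $(0,y)$, and define
$$T_nf(z)=\mathbb E_{c_{n'}z}[f(Z_{n-n'}/c_n);\ \tau>n-n'],$$
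$$Tf(y)=\mathbb E[f(2^{-1/\alpha}(y+L_1));\ y+I_1>0].$$
Then $Th=\lambda h$, and the measures $\mu_n=\mathbb P_z(Z_n/c_n\in\cdot\,,\tau>n)$ satisfy $\mu_n=\mu_{n'}T_n$.

Fix $p\in(\theta,p_0)$ and put $w_0=1+y^p$. Condition (C) makes $p$-th powers uniformly integrable. By (2.1) and (A), for $f=O(1+|z|^p)$ continuous on $\overline H$,
$$T_nf(z_n)\to Tf(y)\quad\text{whenever }z_n\to(0,y),\ y\ge0.\tag{2.3}$$
Here $Tf(0)=0$. Similarly, uniformly in $z$,
$$T_nw_0\le C(1+|z|)^p,\qquad T_n(|x|^p)\le o(1)(1+|z|)^p.\tag{2.4}$$
Since $T^jf=P_{2^j-1}[f(2^{-j/\alpha}\,\cdot)]$, scaling and (B) give, for bounded continuous $f$,
$$\frac{T^j(hf)(y)}{\lambda^jh(y)}\to\eta(f)\quad(j\to\infty),\quad\text{uniformly for bounded }y>0.\tag{2.5}$$

**Step 1: two Lyapunov functions.** Fix $2^{-p/\alpha}<\kappa'<\kappa<\lambda'<\lambda$. There is $A\ge2$ such that, for large $n$,
$$T_nw_0\le\kappa'w_0\quad\text{on }\{y\le1/A,\ |x|\le1/A\}\cup\{y\ge A,\ |x|\le y/A\}.\tag{2.6}$$
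For the first set, use (2.3) at $y=0$. For the second, let $n,y\to\infty$ with $x/y\to0$. Then $Y_{n-n'}/(c_{n'}y)\to1$ in probability, so (C) gives $\limsup T_nw_0/w_0\le2^{-p/\alpha}$. In particular,
$$Tw_0\le\kappa w_0+C_1h.\tag{2.7}$$

Choose $\delta>0$ so that $\delta C_1\le\lambda-\lambda'$ and $h>\delta w_0$ on $[1/A,A]$. The function $\psi_0=(h-\delta w_0)_+$ has compact support in $(0,\infty)$. On that support,
$$T\psi_0\ge\lambda h-\delta Tw_0\ge\lambda'\psi_0+\delta(\lambda'-\kappa).$$
By (2.3) and compactness, this inequality holds for $T_n$, with half the margin, when $|x|\le\delta'$ for a small $\delta'>0$ and $n$ is large. Put $\psi=\psi_01_{\{|x|\le\delta'\}}$.

Outside the sets in (2.6) and $[-\delta',\delta']\times[1/A,A]$, we have $|x|\ge c(1+|z|)$. Hence $T_nw_0\le\kappa'w_0+C\psi+\kappa'B|x|^p$ for some $B\ge1$. Set $w=w_0+B|x|^p$. Using the second bound in (2.4), we obtain for $n\ge n_0$
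$$T_n\psi\ge\lambda'\psi,\qquad T_nw\le\kappa w+C\psi.\tag{2.8}$$
Write $\kappa=2^{-\gamma_1}$ and $\lambda'=2^{-\gamma_2}$, so that $\gamma_1>\gamma_2$. Iterating (2.8) along repeated halvings of $n$, and summing the powers of $\kappa/\lambda'$, gives
$$\mu_n(w)\le C_zn^{-\gamma_1}+C\mu_n(\psi).\tag{2.9}$$
If $z\notin D$, then $\mu_n(\psi)=0$ eventually, so $u_n(z)=O(n^{-\gamma_1})$.

Call $z$ *good* if $y$ is large and $|x|\le\delta'y/2$. Then $\psi(z/c_k)>0$ for some $k\ge n_0$. Applying (2.8) to $T_{2k}T_{4k}\cdots T_{2^jk}\psi$ gives $u_{(2^j-1)k}(z)\ge c\lambda'^j$. Thus $u_n(z)\ge cn^{-\gamma_2}$, and good points lie in $D$.

Every $z\in D$ leads to a good point before $\tau$ with positive probability. Indeed, when $Y$ first exceeds a high level before $\tau$, the state satisfies $0<x<y$. Fix a small $\varepsilon$. By (2.2), for suitable $l$ and $C$ the event
$$\Big\{\inf_k W_k\ge\varepsilon_0-1,\quad |\Pi_l|\le\varepsilon,\quad\max_{k\le l}(|X_k^0|+|S_k^0|)\le C\Big\}$$
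has positive probability. By (2.1), on this event the chain survives $l$ further steps and arrives at a good point.

Consequently $\liminf n^{\gamma_2}u_n(z)>0$ on $D$, and (2.9) gives
$$\mu_n(w)\le C\mu_n(\psi)\quad\text{for }z\in D\text{ and large }n.\tag{2.10}$$

**Step 2: the conditional limit.** Let $z\in D$ and $\bar\mu_n^z=\mu_n/u_n(z)$. Since (2.10) holds for every $p\in(\theta,p_0)$, the function $w$ is uniformly integrable under these laws. By (2.8) and (2.10), $\bar\mu^z_n(\psi)\ge c$ and $u_n(z)\ge cu_{n'}(z)$ for large $n$. Then (2.4) gives $\bar\mu_n^z(|x|^p)\to0$.

From any sequence $n\to\infty$, extract a subsequence along which $\bar\mu^z_{\lfloor n/2^j\rfloor}\Rightarrow\mathfrak m_j$ for every $j$. These limits are laws on $[0,\infty)$ with $\mathfrak m_j(h)\ge c$ and $\mathfrak m_j(w_0)\le C$. By (2.3), $\mathfrak m_j$ is a positive multiple of $\mathfrak m_{j+1}T$. In particular $\mathfrak m_0(\{0\})=0$, and
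$$\frac{\mathfrak m_0(hf)}{\mathfrak m_0(h)}=\int\frac{T^j(hf)(y)}{\lambda^jh(y)}\,\frac{h(y)\,\mathfrak m_j(dy)}{\mathfrak m_j(h)}.$$
The integrating laws are tight at infinity. By (2.5), the right side tends to $\eta(f)$. Hence $\eta(h^{-1})<\infty$ and $\mathfrak m_0=\mathfrak m$. This proves assertion 3.

It follows that $\mathfrak mT=\lambda\mathfrak m$. By (A), $\mathfrak m$ is atomless and has unbounded support. For $t>1$, the Markov property gives
$$u_{\lfloor tn\rfloor}(z)/u_n(z)\to\mathfrak m(P_{t-1}1)>0.$$
The limit is $\lambda$ at $t=2$. So $u_n(z)$ is regularly varying with index $-\theta/\alpha$.

**Step 3: a bound uniform in the time horizon.** Fix $z_0\in D$ and write $u(n)=u_n(z_0)$. Let $n_1$ be large. For $N\ge n_1$ put $N_j=\lfloor N/2^j\rfloor$. For those $j$ with $N_j\ge n_1$, define
$$\varphi_j(z)=\frac{u(N_j)}{u(N)}\,u_{N-N_j}(c_{N_j}z),\qquad M=\max_j\sup_H\frac{\varphi_j}w<\infty.$$
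We have $\varphi_0=1$, $\bar\mu^{z_0}_{N_j}(\varphi_j)=1$ and
$$\varphi_j=\frac{u(N_j)}{u(N_{j-1})}T_{N_{j-1}}\varphi_{j-1}.\tag{2.11}$$
We show that $M$ is bounded independently of $N$.

Choose $\beta\in(0,1)$ with $\mathbb E|a|^q<\beta^q$. Let $\tau_K$ be the first $k\geq1$ with $|\Pi_k|>K(1-\beta)\beta^k$. Then $|W_k|\le K$ for $k<\tau_K$, and
$$\mathbb P(l<\tau_K<\infty)\le CK^{-q}e^{-cl}.$$
Suppose that $y'\ge y+K|x-x'|$, and drive the chains started at $c_{N_j}z$ and $c_{N_j}z'$ with the same coefficients. Before $\tau_K$, the second walk lies above the first.

For $i<j$, on the event $N_{i+1}-N_j<\tau_K\le N_i-N_j$, apply the Markov property at time $N_i-N_j$ and use $\varphi_i\le Mw$. We have $u(N_j)/u(N_i)\le C^{j-i}$ and $N_{i+1}-N_j\ge2^{j-i-1}-1$. Hölder's inequality and (C) therefore give
$$\varphi_j(z)-\varphi_j(z')\le CMw(z)\sum_{k\ge1}C^k\big(K^{-q}e^{-c(2^{k-1}-1)}\big)^{1-p/p_0}.$$
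That is,
$$\varphi_j(z)\le\varphi_j(z')+\varepsilon(K)Mw(z)\quad\text{if }y'\ge y+K|x-x'|,\tag{2.12}$$
where $\varepsilon(K)\to0$ as $K\to\infty$, independently of $N$, $j$ and $n_1$.

Let $\psi$ vanish for $|z|>A_1$. Fix $K$ with $\varepsilon(K)\le1/2$. By Step 2, the set $\{|x'|\le1,\ y'\ge A_1+K(A_1+1)\}$ has $\bar\mu_n^{z_0}$-measure at least some $c>0$ for $n\ge n_1$, provided $n_1$ is large. It therefore contains a point with $\varphi_j(z')\le1/c$. So (2.12) gives $\varphi_j\le(1/c+M/2)w$ on $\{|z|\le A_1\}$.

For $|z|>A_1$ and $j\ge1$, use (2.8), (2.11) and $u(n')/u(n)\to1/\lambda$. For large $n_1$ they give $\varphi_j\le\kappa''Mw$, with $\kappa''<1$. Altogether,
$$M\le\max(1,\ \kappa''M,\ 1/c+M/2),\qquad\text{so}\qquad M\le2/c.$$

We record a consequence of Helly's theorem. Consider a sequence of nonnegative functions $f_k\le Cw$, nondecreasing in $y$ and satisfying (2.12) with bounded $M$. Along a subsequence, $f_k(0,\cdot)$ converges pointwise to a nondecreasing $f$, and
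$$f_k(z_k)\to f(y)\quad\text{if }z_k\to(0,y)\text{ and }f\text{ is continuous at }y>0.\tag{2.13}$$
In particular, since $\mathfrak m$ is atomless, $\bar\mu^z_{n_k}(f_k)\to\mathfrak m(f)$ for every $z\in D$ and every sequence $n_k\to\infty$.

**Step 4: the harmonic function.** For $z\in D$ put $R(n)=u_n(z)/u(n)$. Then
$$R(N)/R(N_j)=\bar\mu^z_{N_j}(\varphi_j),\qquad 1=\bar\mu^{z_0}_{N_j}(\varphi_j).$$
By (2.13), the two integrals have the same subsequential limits. Hence $R(N)/R(N_j)\to1$ as $N_j\to\infty$, uniformly in $N$.

Every $N\ge n$ has some $N_j\in[n,2n)$, and $R$ is slowly varying. Thus $\sup_{N\ge n}|R(N)/R(n)-1|\to0$. Therefore
$$V(z)=\lim_n u_n(z)/u(n)$$
exists in $(0,\infty)$ for $z\in D$. Off $D$ the limit is $0$, by Step 1. Clearly $V$ is nondecreasing in $y$.

Taking $N_j\in[n_1,2n_1)$ in Step 3 gives $u_N(z)\le C(1+|z|)^pu(N)$. Dominated convergence in $u_{N+1}(z)=\mathbb E_z[u_N(Z_1);\tau>1]$ shows that $V$ is harmonic.

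**Step 5: growth of $V$.** Put $\Phi_n(z)=u(n)V(c_nz)$. This is the limit of $\varphi_j$ for $N=2^jn$ as $j\to\infty$, so (2.13) applies to $(\Phi_n)$. Harmonicity gives
$$\bar\mu_n^{z_0}(\Phi_n)=1,\qquad \Phi_n=\frac{u(n)}{u(2n)}T_{2n}\Phi_{2n}.$$
From any sequence extract a subsequence along which $\Phi_{2^jn}\to\Phi^{(j)}$ for every $j$. Then $\Phi^{(j)}\le Cw_0$ and $\mathfrak m(\Phi^{(j)})=1$. For fixed $y>0$,
$$\Phi^{(0)}(y)=\chi_j(\Phi^{(j)}),\qquad\text{where }\chi_j=\lambda^{-j}T^j(y,\cdot).$$

By (2.7), $\sup_j\chi_j(w_0)<\infty$, for every $p\in(\theta,p_0)$. No mass accumulates at $0$, because $\chi_j=\lambda^{-1}\chi_{j-1}T$ and $L_1$ is atomless. So (2.5) gives $\chi_j\Rightarrow h(y)\mathfrak m/\mathfrak m(h)$, with $w_0$ uniformly integrable. Applying Helly's theorem to $(\Phi^{(j)})$ yields $\Phi^{(0)}(y)=h(y)/\mathfrak m(h)$.

We have proved that $u(n)V(x,c_ny)\to y^\theta/\mathfrak m(h)$ for all $(x,y)\in H$. As $V$ is monotone in $y$ and $c_{n+1}/c_n\to1$, assertions 1 and 2 follow. ∎

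## 3. Scaling limits

By (2.1), we may work with the stationary sequence $(X_k)_{k\in\mathbb Z}$. Let $\mathcal F_k$ be generated by the coefficients up to time $k$. Under Kesten's conditions, (2.1) also gives
$$\sup_k\mathbb P(|X_k^0|>t)\le Ct^{-\alpha}.\tag{3.1}$$
For a centred stationary adapted sequence $(U_k)$, decomposition into martingale projections and Doob's inequality give
$$\Big\|\max_{k\le n}|U_1+\dots+U_k|\Big\|_2\le2\sqrt n\sum_{l\ge0}\|\mathbb E[U_l\mid\mathcal F_0]\|_2.\tag{3.2}$$

### 3.1. Cases (F) and (G)

The variables $\zeta_k=(a_k-\bar a)X_{k-1}+b_k$ are stationary ergodic martingale differences, and
$$(1-\bar a)S_n=\sum_{k\le n}\zeta_k+\bar a(X_0-X_n).\tag{3.3}$$
In both cases $\max_{k\le n}|X_k|/c_n\to0$ in probability. By the martingale invariance principle [11, Theorem 7.1.4], $S_{\lfloor n\cdot\rfloor}/c_n$ converges to standard Brownian motion provided that
$$\mathbb E\max_{k\le n}|\zeta_k|=o(c_n),\qquad c_n^{-2}\sum_{k\le ns}\zeta_k^2\to(1-\bar a)^2s\quad\text{in probability}.$$
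In case (F), these follow from square integrability and the ergodic theorem.

In case (G), dominated convergence gives $t\,\mathbb P(\zeta_1^2>t)\to v=(c_++c_-)(1-\bar a^2)$. Thus $\mathbb E\max_{k\le n}|\zeta_k|=O(\sqrt n)$. Take $t=n\sqrt{\log n}$. Then $n\mathbb P(\zeta_1^2>t)\to0$ and $\mathbb E(\zeta_1^2\wedge t)\sim v\log n$.

Let $U_k$ be $\zeta_k^2\wedge t$ minus its mean. The map $u\mapsto u^2\wedge t$ is $2\sqrt t$-Lipschitz. Comparison with an independent stationary initial value gives, for $l\ge1$,
$$|\mathbb E[U_l\mid\mathcal F_0]|\le\min\big(t,\ C\sqrt t\,(\mathbb E|a|)^l(1+|X_0|)\big).$$
Here $\mathbb E|a|<1$, and also $\|U_0\|_2\le C\sqrt t$. So the right side of (3.2) is $O(\sqrt{nt\log t})=o(n\log n)$. This proves the second condition.

### 3.2. Cases (P) and (S)

Fix $q$ with $\alpha/2<q<\min(1,\alpha)$, and put $\varrho=\mathbb E|a|^q<1$.

**Clusters.** By (2.1), dominated convergence and $\mathbb E|X_j^0|^\alpha<\infty$,
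$$t^\alpha\mathbb P\big(t^{-1}(X_{-k},\dots,X_k)\in\cdot\big)\to\int\mathbb P\big(x(1,\Pi_1,\dots,\Pi_{2k})\in\cdot\big)\Lambda(dx)$$
vaguely away from $0$. Substituting $x'=x\Pi_k$ shows that, given $|X_0|>t$, the sequence $(X_k/t)$ converges in finite-dimensional law to $x'\Theta$. Here $x'$ is independent of $\Theta$ and has law $\Lambda$ conditioned on $|x'|>1$. Also, by (2.1) and (3.1),
$$\mathbb P(|X_0|>t,\ |X_k|>t)\le Ct^{-\alpha}(\varrho^{|k|}+t^{-\alpha}).$$
With $r_n=\lfloor n^{2/3}\rfloor$, it follows that for every $\delta>0$,
$$\lim_{l\to\infty}\limsup_n\mathbb P\Big(\max_{l\le|k|\le r_n}|X_k|>\delta c_n\,\Big|\,|X_0|>\delta c_n\Big)=0.$$

These are the hypotheses of [9, Theorem 2.2 and Lemma 3.3]. Those results state that (1.2) defines a homogeneous measure and that
$$\frac n{r_n}\mathbb P\big(c_n^{-1}(X_1,\dots,X_{r_n})\in\cdot\big)\to\nu.\tag{3.4}$$
The convergence is for bounded shift-invariant test functions that are continuous in the supremum norm and vanish near $0$.

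**Small values.** Let $s_t(x)=\max(-t,\min(x,t))$ and $l_t(x)=x-s_t(x)$. For $U_k=s_t(X_k)-\mathbb Es_t(X)$, comparison of initial values gives
$$|\mathbb E[U_k\mid\mathcal F_0]|\le\min\big(2t,\ Ct^{1-q}\varrho^k(1+|X_0|)^q\big).$$
Since $2q>\alpha$, the squared $L^2$ norm is at most $Ct^{2-\alpha}\varrho^{k\alpha/q}$. By (3.2),
$$\Big\|\max_{k\le n}\Big|\sum_{i\le k}\big(s_\delta(X_i/c_n)-\mathbb Es_\delta(X/c_n)\big)\Big|\Big\|_2\le C\delta^{1-\alpha/2}.\tag{3.5}$$

**Drift.** The limit $d_\delta=\lim n\,\mathbb Es_\delta(X/c_n)$ exists, and is $0$ in case (S). For $\alpha<1$ it equals $\int s_\delta\,d\Lambda$. For $\alpha>1$ it equals $-\int l_\delta\,d\Lambda$, because $\mathbb EX=0$.

For $\alpha=1$, put $k(t)=\mathbb E[s_t(aX+b)-s_t(aX)]$, with $X$ independent of $(a,b)$. Since $\mathbb Eb=0$, we have $|k(t)|\le\mathbb E[|b|;\,|aX|+|b|>t]$. Hence $|k(t)|\le C\min(t,t^{-\varepsilon})$ for some $\varepsilon>0$, and $v\mapsto k(e^v)$ is directly Riemann integrable. Iterating the stationarity equation, as in [6], gives
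$$\mathbb Es_t(X)=\sum_{j\ge0}\mathbb E\big[\operatorname{sgn}(\tilde\Pi_j)\,k(t/|\tilde\Pi_j|)\big].$$
In case (P), this converges as $t\to\infty$ by the key renewal theorem.

In case (S), sample $\log|\tilde\Pi_j|$ at the times when $\tilde\Pi_j$ has a given sign. This gives two random walks, one of them delayed, with the same step law of finite positive mean. That law is non-arithmetic: if it were carried by $d\mathbb Z$, then $\log|\tilde a|$ would be carried by $(d/2)\mathbb Z$. The two renewal limits therefore exist and cancel.

**Large values.** Cut time into blocks of length $r_n$, and restart each block from an independent stationary value. By (2.1), the sum of the absolute changes in $X_1,\dots,X_n$ has $q$-th moment $O(n/r_n)=o(c_n^q)$. As $l_\delta$ is Lipschitz, we may treat the blocks as independent when summing $l_\delta(X_i/c_n)$.

Let $(t_i,\omega_i)$ be a Poisson process with intensity $dt\otimes\nu$. By (3.4), the blocks containing a value of modulus greater than $\delta c_n$ converge, with their times, to its points with $\|\omega_i\|_\infty>\delta$. Define
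$$L_t^\delta=d_\delta t+\sum_{t_i\le t}\sum_jl_\delta(\omega_{i,j}),$$
and attach to time $t_i$ the *intermediate values* $L^\delta_{t_i-}+\sum_{j\le k}l_\delta(\omega_{i,j})$, $k\in\mathbb Z$. The endpoint, minimum and maximum over $k\le nt$ of
$$\sum_{i\le k}l_\delta(X_i/c_n)+k\,\mathbb Es_\delta(X/c_n)$$
converge jointly to those of $L^\delta$ on $[0,t]$, intermediate values included.

The same argument applies to $l_\delta-l_{\delta'}$. By (3.5), the paths $L^\delta$ with their intermediate values are therefore Cauchy in probability as $\delta\to0$, uniformly on bounded time intervals. The limit $L$ is a Lévy process with jumps $\Delta(\omega_i)$. Uniform convergence also shows that $\nu(m<-\varepsilon)<\infty$ for every $\varepsilon>0$. Set
$$I_t=\min\Big(\inf_{s\le t}L_s,\ \inf_{t_i\le t}\big(L_{t_i-}+m(\omega_i)\big)\Big).$$
Using (3.5) again, we obtain
$$c_n^{-1}\Big(S_{\lfloor nt\rfloor},\min_{0\le k\le nt}S_k\Big)\Rightarrow(L_t,I_t),\tag{3.6}$$
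and $\max_{k\le n}|S_k|/c_n$ is tight. In particular $(L_t,I_t)\overset d=t^{1/\alpha}(L_1,I_1)$, so $L$ is strictly stable.

In case (P), each cluster has constant sign. So $I$ is the running infimum of $L$, and the Lévy measure of $L$ is a positive multiple of $\Lambda$. Our hypotheses then give $0<\rho<1$.

In case (S), $L$ is symmetric. The variable $W_\infty$ is not constant, since it has the law of $a(1+W_\infty')$, with $W_\infty'$ an independent copy, and $a$ is not constant. By (1.2), $\nu(\Delta\ne0)>0$, so $L$ is nondegenerate.

### 3.3. Conditions (A) and (B)

In cases (F) and (G), let $L$ be Brownian motion and $I$ its running infimum. In all four cases, $P_t$ is a semigroup and $L_t$ has a density. Also $I_1<0$ a.s., because $L$ enters $(-\infty,0)$ immediately. For $y>0$, splitting at time $\varepsilon$ and using the density of $L_\varepsilon$ gives
$$\mathbb P(I_1=-y)\le\mathbb P(I_\varepsilon\le-y)\to0.$$
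So $I_1$ is atomless.

In cases (F), (G) and (P), condition (B) is the classical construction of a stable process conditioned to stay positive, and $h^{-1}\eta$, normalised, is the endpoint law of its meander [12]. The events $\{L_1>R\}$ and $\{I_1>-y\}$ have positive probability and are increasing in the increments. Harris's inequality gives the last part of (A). Case (S) is completed in Section 5.

## 4. Moments of the killed walk

In case (S), $\theta$ may exceed $\alpha$. Condition (C) then requires moments that the stationary law does not have, so its proof must use the killing. Define
$$G_x=\sup\{xW_k:\ k\ge0,\ xW_j\ge-1\text{ for all }j\le k\}.$$

**Lemma 4.** Assume (G), (P) or (S). Let $0<s<r$ and $\mathbb E(|a|^r+|b|^r)<\infty$. If $(G_x^s)_{|x|\le1}$ is uniformly integrable, then the bound in (C) holds for some $p_0>s$.

**Proof.** Decreasing $r$ if necessary, assume $r\ne\alpha$. Let $R\ge\max(|z|,c_n)$ and $K>1$. Let $\tau'$ be the first time that $|Z_k|>KR$, and put
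$$Q=R^{-1}|Z_{\tau'}|\,1_{\{\tau'\le n,\ \tau'<\tau\}}.$$

We first show that $\mathbb E_zQ^r\le C_K$. Note that $|Z_{\tau'}|\le KR+2|X_{\tau'}|$ and $n\le CR^\alpha$. If $r<\alpha$, then (2.1) and (3.1) give $\mathbb E_z\max_{k\le n}|X_k|^r\le CR^r$. If $r>\alpha$, they give
$$\begin{aligned}\mathbb E_z[|X_{\tau'}|^r;\tau'\le n]&\le C\sum_{k<n}\big(1+\mathbb E_z(|X_k|\wedge KR)^r\big)\\&\le C_K\Big(n+R^r\sum_k\mathbb E|\Pi_k|^{\alpha/2}+nR^{r-\alpha}\Big)\le C_KR^r.\end{aligned}$$

On the event $\max_{k\le n}|S_k^0|\le R$, survival up to time $k\le n$ forces $xW_j\ge-2R$ for all $j\le k$. Hence $Y_k\le2R(1+G_{x/2R})$. Before $\tau$ we also have $|X_k|\le\max(Y_k,Y_{k-1})$. Therefore
$$\mathbb E_zQ^s\le\sup_{|x|\le1}\mathbb E\big[(4+4G_x)^s;\,4+4G_x>K\big]+C_K\,\mathbb P\Big(\max_{k\le n}|S_k^0|>R\Big)^{1-s/r}.$$
Choose $K$ large. Then, using tightness from Section 3, choose $A\geq1$ so that the right side is at most $1/4$ whenever $R\ge Ac_n$. Interpolating between $s$ and $r$ gives a fixed $p_0>s$ with $\mathbb E_zQ^{p_0}\le1/2$ for all such $z,n,R$.

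Now put $R_0=\max(|z|,Ac_n)$ and $\tau_0=0$. Let $\tau_{i+1}$ be the first time after $\tau_i$ that $|Z_k|>KR_i$, and set $R_{i+1}=|Z_{\tau_{i+1}}|$. The strong Markov property gives
$$\mathbb E_z[R_i^{p_0};\ \tau_i\le n,\ \tau_i<\tau]\le2^{-i}R_0^{p_0}.$$
On $\{\tau_i\le n<\tau_{i+1}\}$ we have $|Z_n|\le KR_i$. Summing over $i$ proves the lemma. ∎

## 5. The signed case

Assume (S). Then $\Lambda$ and $\nu$ are symmetric.

**Lemma 5.** There are $c,C,u_0>0$ such that
$$\mathbb P(G_x>u)\le C\,\nu(\Delta>cu,\ m>-1)\qquad(|x|\le1,\ u\ge u_0).$$

**Proof.** Assume $x\ne0$. On $\{G_x>u\}$, consider the first $k$ with $xW_k>u$. At this time $0<x\Pi_k\le1+xW_k$. Applying (2.2) to the subsequent coefficients gives
$$\mathbb P\big(xW_\infty\ge\varepsilon_0u-1,\ \inf_kxW_k\ge-1\big)\ge c\,\mathbb P(G_x>u).$$

Since $\log|\tilde\Pi_k|$ has positive drift, there are $\beta\in(1/2,1)$ and $K$ such that
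$$\mathbb P\Big(\sup_{k<0}|\Theta_k|\le\beta,\ \sum_{k\le0}|\Theta_k|\le K\Big)>0.$$
This event is independent of $(W_k)$. Use (1.2) with $\delta=\beta|x|$, integrating only over the points $tx$ with $\beta<t<1$. Their $\Lambda$-measure is at least $c|x|^{-\alpha}\ge c$. For $\varepsilon_0u\ge1$ we get
$$\nu\big(\Delta\ge(\varepsilon_0u-1)/2-K,\ m\ge-K-1\big)\ge c\,\mathbb P(G_x>u).$$
Homogeneity of $\nu$ finishes the proof. ∎

### Existence of $\theta$, and condition (C)

Let $E=\{\Delta>1,\ m>-1\}$ and $J=\{s>0:\int_E\Delta^s\,d\nu<\infty\}$. Since $L$ is $\alpha$-stable, $J\supset(0,\alpha)$.

We claim that $J$ is open. If $s\in J$, then Lemmas 5 and 4 give the bound in (C) for some $p_0>s$. By (3.6) and Fatou's lemma,
$$\mathbb E[(y+L_1)^{p_0};\ y+I_1>0]<\infty\qquad(y>0).$$
Remove the clusters in $E$ from the Poisson process. This leaves a pair $(L',I')$ independent of the removed clusters. Choose $y$ with $\mathbb P(I_1'>1-y)>0$. Suppose this event occurs and exactly one cluster $\omega\in E$ arrives by time $1$. Then $y+I_1>0$ and $y+L_1>\Delta(\omega)$. Hence $p_0\in J$. So $J=(0,s_*)$ for some $s_*\le\infty$.

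Outside the finite-measure set $\{m(\omega)\wedge m(-\omega)\le-1/2\}$, we have $|\Delta|<1/2$ and the integrand defining $\Psi$ is $O(\Delta^2)$. It follows that $\Psi$ is finite and convex on $[0,s_*)$, and infinite elsewhere on $[0,\infty)$. Also $\Psi(0)=-\nu(m\le-1)<0$.

Moreover, $\Psi(s)\to\infty$ as $s\uparrow s_*$. If $s_*<\infty$, this follows from monotone convergence on $E$, since $s_*\notin J$. If $s_*=\infty$, use Fatou's lemma. For $s\ge1$ the integrand is at least $-2$, and it is nonnegative outside the finite-measure set above. It tends to infinity on $\{\Delta>0,\ m>-1\}$, which has positive measure by homogeneity.

Thus $\Psi$ has a unique positive zero $\theta$, with $\theta\in J$ and $0<\Psi'(\theta)<\infty$. Lemmas 5 and 4 with $s=\theta$ give (C).

### Conditions (A) and (B)

The process $y+L_t$, killed when $y+I_t\le0$, is a positive self-similar Markov process. Its generator is
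$$f\mapsto\mathrm{p.v.}\int\big[f(y+\Delta)1_{\{y+m>0\}}-f(y)\big]d\nu.$$
By Lamperti's representation [13], it is a time change of $ye^{\xi}$, where $\xi$ is a killed Lévy process. Reading the generator at $y=1$ gives $\mathbb E[e^{s\xi_t};\,\xi\text{ alive at }t]=e^{t\Psi(s)}$.

Tilt by the martingale $e^{\theta\xi_t}$, taken to be $0$ after killing. The tilted Lévy process is unkilled and integrable, with mean $\Psi'(\theta)>0$. It is non-arithmetic, since its Lévy measure is nonzero and absolutely continuous. The associated self-similar process has infinite lifetime. Optional stopping at the Lamperti time change identifies its transition kernel as $h(y)^{-1}h(v)P_t(y,dv)$. In particular $P_th=h$.

We now use the theorem of Bertoin and Yor [14, Theorem 1]. If the Lévy process underlying a positive self-similar Markov process is non-arithmetic with finite positive mean, then the law at time $1$ converges, as the starting point tends to $0$, to a probability on $(0,\infty)$. This gives (B).

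For the last part of (A), note that $P_1h=h$ implies $\mathbb P(I_1>-y/2)>0$. For small $\varepsilon$, the set $\{\Delta>\varepsilon,\ m>-y/2\}$ has finite positive $\nu$-measure. Adding $k$ independent clusters from this set at uniform times gives a law absolutely continuous with respect to the original Poisson law. If $I_1>-y/2$ before the addition, then afterwards $I_1>-y$ and $L_1>k\varepsilon-y/2$. This proves (A).

### Proof of Theorem 2

Existence and uniqueness of $\theta$ are proved above. In (1.2), $b$ enters only through the constant factor $c_+=c_-$. So $\theta$ depends only on the law of $a$.

**The strict inequality.** The generator of a symmetric stable process annihilates $y_+^{\alpha/2}$ on $(0,\infty)$. Therefore
$$\Psi(\alpha/2)=-\int_{\{m\le-1\}}(1+\Delta)_+^{\alpha/2}\,d\nu.\tag{5.1}$$
The support of $a$ contains a point $a_*$ with $|a_*|>1$. For every $K$, with positive probability $(W_k)$ goes both above $K$ and below $-K$. If $a_*<-1$, use a long run of coefficients near $a_*$. If $a_*>1$, use two long runs separated by one negative coefficient.

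By (1.2), the clusters whose partial sums take both signs thus have positive measure. Symmetry and homogeneity give $\nu(m\le-1,\ \Delta\ge0)>0$. So (5.1) is negative, and $\theta>\alpha/2$.

**The lower bound.** Let $a$ be symmetric with $|a|\le A$. Then $A>1$, so $s=\log2/\log(1+4A)<1/2$. Under (1.2), conditionally on $(|\omega_k|)$, the signs are independent and fair, and $|\omega_{k+1}|\le A|\omega_k|$. Put
$$y_k=1+\sum_{j\le k}\omega_j,\qquad F_k=\max(y_k,-\omega_k/4)^s\,1_{\{y_j>0\text{ for all }j\le k\}}.$$
We claim that $(F_k)$ is a supermartingale under this conditional law. Suppose $F_k>0$, and write $y=y_k$ and $d=|\omega_{k+1}|$.

- If $d<y$, the conditional mean of $F_{k+1}$ is $\frac12(y+d)^s+\frac12\max(y-d,d/4)^s$. When $y-d\ge d/4$, this is at most $y^s$ by concavity. Otherwise it is at most $\frac12(2^s+4^{-s})y^s\le y^s$.
- If $d\ge y$, the conditional mean is $\frac12(y+d)^s$. Since $\omega_k<y_k$, we have $|\omega_k|\le4F_k^{1/s}$. The mean is therefore at most $\frac12(1+4A)^sF_k=F_k$.

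Under the conditional law $(F_k)$ is bounded. It tends to $1$ as $k\to-\infty$, and its limit as $k\to+\infty$ is at least $g_s(\omega)$. So the conditional mean of $g_s$ is at most $1$. Integrating over $\{\|\omega\|_\infty>\delta\}$ and letting $\delta\to0$ gives $\Psi(s)\le0$. Hence $s\le\theta$. ∎

## 6. Proof of Theorem 1

Conditions (A) and (B) have been checked in all cases, and (C) in case (S). In cases (G) and (P) we have $\theta<\alpha$ and $G_x\le W^*\in L^\theta$ for $|x|\le1$. So Lemma 4, with $s=\theta$ and $r\in(\theta,\alpha)$, gives (C). In case (F), (2.1) and (3.3) give (C) with $p_0=2$. Proposition 3 now proves assertions 1–3.

It remains to remove the slowly varying factor in case (F). Put
$$g(x,y)=y+\frac{\bar a}{1-\bar a}\,x,$$
so that $g(Z_n)$ is a martingale. We use an excursion identity in the spirit of Kac's formula.

Take the stationary sequence $(X_k)_{k\in\mathbb Z}$, give $Y_0$ Lebesgue measure independently, and set $Y_k-Y_{k-1}=X_k$. The resulting $\sigma$-finite law of $(Z_k)$ is shift invariant. By the central limit theorem and ergodicity, $Y$ is a.e. unbounded below in both time directions. So every positive excursion is finite.

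The measures describing $Z_0$ on $\{Y_{-1}\le0<Y_0\}$ and on $\{Y_0\le0<Y_{-1}\}$ are, respectively,
$$e_+(dz)=1_{\{0<y\le x\}}\pi(dx)\,dy,\qquad e_-(dz)=1_{\{x<y\le0\}}\pi(dx)\,dy.$$
Shift each excursion of length $k$ by $k$ steps and sum over $k$. This gives $\int\mathbb P_z(Z_\tau\in\cdot)\,e_+(dz)=e_-$. Since $\mathbb EX^2<\infty$, the function $g$ is integrable under both measures. Direct integration gives
$$\int\big(g(z)-\mathbb E_zg(Z_\tau)\big)e_+(dz)=e_+(g)-e_-(g)=\Big(\frac12+\frac{\bar a}{1-\bar a}\Big)\mathbb EX^2=\frac{\sigma^2}2>0.$$

Hence there is $z\in H$ for which $g(Z_\tau)$ is integrable and, by optional stopping,
$$\mathbb E_z[g(Z_n);\tau>n]\longrightarrow g(z)-\mathbb E_zg(Z_\tau)\in(0,\infty).$$
This $z$ lies in $D$. Otherwise $Z_n$ would be bounded before $\tau$, and the limit would be $0$.

By assertion 3, the left side is asymptotic to $\sigma\sqrt{\pi n/2}\;\mathbb P_z(\tau>n)$, since the Rayleigh law has mean $\sqrt{\pi/2}$. Thus $\sqrt n\,\mathbb P_z(\tau>n)$ has a finite positive limit. By assertion 2, so does $V(0,y)/y$ as $y\to\infty$. Normalise this limit to be $1$. Assertions 2 and 3 then become (1.1). ∎
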